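\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theoremint}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\bX}{\mathbb X}
\newcommand{\bN}{\mathbb N}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CAT}{\widehat{\mathrm{Cat}}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\F}{\mathrm F}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Fun}{\mathrm{Fun}}
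\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Idem}{\mathrm{Idem}}
\newcommand{\Ret}{\mathrm{Ret}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dn}{\mathbin{\downarrow}}
\newcommand{\Dax}[1]{\textup{(D$_{#1}$)}}
\newcommand{\Sax}[1]{\textup{(S$_{#1}$)}}
\newcommand{\Uax}[1]{\textup{(U$_{#1}$)}}
\DeclareMathOperator*{\colim}{colim}

\title{$(\infty,2)$-Topoi from classifiers alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abell\'an and Martini characterised $(\infty,2)$-topoi as the presentable $(\infty,2)$-categories in which fibrations have classifiers and are exponentiable. We prove that the second axiom is redundant up to Cauchy completion: if a presentable $(\infty,2)$-category has classifiers for both kinds of fibration, then its Cauchy complete objects form a reflective $(\infty,2)$-topos. The $(\infty,2)$-category is itself an $(\infty,2)$-topos exactly when its covering families are stable under pullback along fibrations. It is a left exact localisation of presheaves exactly when they are stable under all pullbacks. Three examples show that the Cauchy completion cannot be omitted, that classifiers for one kind of fibration do not suffice, and that an $(\infty,2)$-topos need not be left exact even up to Cauchy completion.
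\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Motivation}
A presentable $(\infty,1)$-category $\mathcal C$ is an $(\infty,1)$-topos if and only if $c\mapsto\mathcal C_{/c}$ takes colimits to limits \cite[\S6.1]{HTT}. This one axiom implies that all maps are exponentiable and that $\mathcal C$ is a left exact localisation of presheaves.

Abell\'an and Martini developed the theory one dimension higher, replacing arbitrary maps by internal cocartesian and cartesian fibrations, called $0$- and $1$-fibrations. Their main theorem \cite[Theorem 1]{AM} says that three conditions on a presentable $(\infty,2)$-category $\bC$ are equivalent:
\begin{itemize}
\item $\bC$ satisfies fibrational descent for both kinds of fibration;
\item both kinds of fibration have classifiers \emph{and} are exponentiable;
\item $\bC$ is an accessible localisation of $\Cat_{(\infty,1)}$-valued presheaves, by a functor that preserves oriented pullbacks.
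\end{itemize}
Such a $\bC$ is an \emph{$(\infty,2)$-topos}. The theorem differs from its one-dimensional model in two respects: exponentiability is a separate assumption, and the localisation need not be left exact. We determine what is needed to remove each of these differences.

\subsection*{Descent without exponentiability}
For $\epsilon\in\{0,1\}$ we consider the following axiom.
\begin{itemize}
\item[\Dax{\epsilon}] The functor sending $c$ to the $(\infty,1)$-category of $\epsilon$-fibrations over $c$ takes weighted colimits to weighted limits.
\end{itemize}
It says nothing about the total space of a glued fibration. It is equivalent to the existence of enough classifiers for $\epsilon$-fibrations (Proposition~\ref{prop:classifiers}), and so follows from the classifier axiom of \cite{AM} alone.

Call $u\colon y\to x$ a \emph{Morita map} if $\bC(w,y)\to\bC(w,x)$ and $\bC(x,w)\to\bC(y,w)$ are fully faithful for all $w$. Call $w$ \emph{Cauchy complete} if $\bC(-,w)$ inverts all Morita maps. In $\Cat_{(\infty,1)}$ this is idempotent completeness. Our main result is the following.

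\begin{theoremint}\label{thm:main}
Let $\bC$ be a presentable $(\infty,2)$-category satisfying \Dax0 and \Dax1. Then its Cauchy complete objects form an $(\infty,2)$-topos $\bC^{\cc}$. The inclusion $\bC^{\cc}\subset\bC$ is accessible and has a left adjoint $Q$ that preserves oriented pullbacks, and every unit $c\to Qc$ is a Morita map.

In particular, a presentable $(\infty,2)$-category whose objects are all Cauchy complete is an $(\infty,2)$-topos if and only if it satisfies \Dax0 and \Dax1.
\end{theoremint}

\subsection*{Covering families and left exactness}
A family of maps $\{a_i\to c\}$ is \emph{covering} if every fully faithful map $c'\to c$ through which all $a_i\to c$ factor is an equivalence. What remains of exponentiability is the following axiom.
\begin{itemize}
\item[\Sax{\epsilon}] Covering families are stable under pullback along $\epsilon$-fibrations.
\end{itemize}

\begin{theoremint}\label{thm:covers}
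For a presentable $(\infty,2)$-category $\bC$, the following are equivalent:
\begin{enumerate}
\item $\bC$ is an $(\infty,2)$-topos;
\item $\bC$ satisfies \Dax0, \Dax1, \Sax0 and \Sax1;
\item for every small dense full subcategory $\bS\subset\bC$, the localisation $\PSh(\bS)\to\bC$ preserves oriented pullbacks.
\end{enumerate}
\end{theoremint}

A functor is \emph{left exact} if it preserves the terminal object, pullbacks and cotensors with $[1]$. We call $\bC$ a \emph{left exact $(\infty,2)$-topos} if it is an accessible left exact localisation of $\Cat_{(\infty,1)}$-valued presheaves on a small $(\infty,2)$-category.

\begin{theoremint}\label{thm:lex}
A presentable $(\infty,2)$-category is a left exact $(\infty,2)$-topos if and only if it satisfies \Dax0 and \Dax1 and its covering families are stable under all pullbacks.
\end{theoremint}

\subsection*{Sharpness}
One would like to drop the Cauchy completion from Theorem~\ref{thm:main}, to use only one kind of fibration, or to obtain a left exact localisation up to Cauchy completion. None of these is possible.

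\begin{theoremint}\label{thm:sharp}
There exist:
\begin{enumerate}
\item a presentable $(\infty,2)$-category that satisfies \Dax0, \Dax1 and $0$-fibrational descent, but is not an $(\infty,2)$-topos;
\item a presentable $(\infty,2)$-category that satisfies $0$-fibrational descent, but admits no left adjoint to a non-trivial $(\infty,2)$-topos preserving oriented pullbacks and the terminal object;
\item an $(\infty,2)$-topos $\bC$ such that $\bC^{\cc}$ is not equivalent to $\bX^{\cc}$ for any left exact $(\infty,2)$-topos $\bX$.
\end{enumerate}
\end{theoremint}

The example in (2) consists of the $(\infty,1)$-categories with limits of towers. We leave one question open: we do not know whether \Dax1 can be omitted from Theorems~\ref{thm:covers} and~\ref{thm:lex}, where covering families are assumed stable along both kinds of fibration.

\subsection*{Relation to previous work}
\begin{description}
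\item[Fibrational descent] The closest earlier result is \cite[Remark 7.4.6]{AM}, attributed there to Loubaton: descent for one kind of fibration suffices when both kinds are exponentiable. Proposition~\ref{prop:giraud} is a version of that remark. Its proof follows the plan of \cite[Proposition 7.4.5]{AM}, treating representable bases first and then gluing. The introduction of \cite{AM} asserts that \Dax0 and \Dax1 do not imply exponentiability, without giving an example.
\item[Exactness] For ordinary bicategories, Street characterised stacks on a site by exactness and stability of covers \cite{St82}. Loubaton has proved effectivity theorems for $(\infty,n)$-categories with a view to a higher analogue \cite{Lou}. We make no use of congruences.
\item[Cauchy completion] Lax epimorphisms were studied in \cite{ABSV}. For enriched categories, the relation between fully faithful lax epimorphisms and Cauchy completion is in \cite{LPS,DM}, and this is the origin of our definition. The calculus of modules that we use is Street's \cite{St74,St80}. The third example adapts Artin gluing \cite{Wr} to a functor that is not left exact.
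\end{description}

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects the facts we use. In Section~\ref{sec:descent} we show that under \Dax\epsilon{} colimits are stable under pullback along $\epsilon$-fibrations up to a Morita map. Section~\ref{sec:giraud} proves Theorems~\ref{thm:covers} and~\ref{thm:lex}, Section~\ref{sec:cauchy} proves Theorem~\ref{thm:main}, and Section~\ref{sec:examples} proves Theorem~\ref{thm:sharp}.

\subsection*{A notational remark}
From now on, ``category'', ``2-category'' and ``2-topos'' mean their $\infty$-versions. We write $\Cat$ and $\CAT$ for the 2-categories of small and large categories, and $\PSh(\bS)=\Fun(\bS^{\op},\Cat)$. Limits and colimits are weighted; these are interchangeable with the partially lax ones of \cite{AM}, see \cite[\S4.2]{AGH}. Replacing $\bC$ by $\bC^{\co}$ exchanges $\epsilon=0$ and $\epsilon=1$, so we usually argue for $\epsilon=0$.

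\section{Preliminaries}\label{sec:prelim}
Throughout, $\bC$ is a presentable 2-category: it is cocomplete and its underlying category $\bC^{\le1}$ is accessible. Equivalently, it is an accessible localisation of some $\PSh(\bS)$, where one may take $\bS\subset\bC$ to be a small dense full subcategory \cite[Theorem 5.2.5]{AM}. A limit-preserving functor $\bC^{\op}\to\Cat$ is representable \cite[Corollary 5.3.2]{AM}.

\subsection{Fibrations}
The oriented pullback (comma object) of $f\colon a\to c$ and $g\colon b\to c$ is written $a\dn_c b$, $a\dn b$ or $f\dn g$. A map $u\colon y\to x$ is fully faithful if and only if $y^{[1]}\to u\dn u$ is invertible. We then call $y$ a \emph{full subobject} of $x$. Such a map is a monomorphism.

A map $x\to c$ is a \emph{$0$-fibration} if the canonical map $x\to x\dn c$ has a left adjoint $\ell$ over $c$. Morphisms of $0$-fibrations are the maps compatible with $\ell$. A \emph{$1$-fibration} is a $0$-fibration in $\bC^{\co}$. We use the following facts from \cite[\S6.2]{AM}.
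\begin{itemize}
\item A map is a $0$-fibration if and only if it is representably a cocartesian fibration, with cocartesian morphisms preserved by restriction. In $\PSh(\bS)$ this can be tested on representables.
\item The projection $a\dn c\to c$ is the free $0$-fibration on $a\to c$. Limits in the 2-category $\Fib^\epsilon(c)$ of $\epsilon$-fibrations over $c$ are computed in $\bC_{/c}$.
\item Put $\F^0(c)=\Fib^0(c)^{\le1}$ and $\F^1(c)=(\Fib^1(c)^{\le1})^{\op}$. Under pullback these are 2-functors $\F^\epsilon\colon\bC^{\op}\to\CAT$.
\end{itemize}
Axiom \Dax\epsilon{} says that $\F^\epsilon$ preserves small limits. Pullback functors between 2-categories of fibrations preserve cotensors with $[1]$. Hence such a functor is an equivalence as soon as it is one on underlying categories.

A 2-functor that preserves oriented pullbacks preserves fully faithful maps, fibrations and their morphisms. It also preserves pullbacks of fibrations, because for a $0$-fibration $x\to c$ the pullback $x\times_c a$ is naturally a retract of $x\dn a$.

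\begin{lemma}\label{lem:composite}
Let $x\to c$ be a $0$-fibration. Composition with it identifies $\F^0(x)$ with the category of $0$-fibrations over $x$ internal to the 2-category $\Fib^0(c)$.
\end{lemma}
\begin{proof}
Both notions can be tested representably, so we may work in $\Cat$. There the claim is the standard criterion: $E\to x$ is a cocartesian fibration if and only if it is a morphism of cocartesian fibrations over $c$, each $E_\gamma\to x_\gamma$ is a cocartesian fibration, and the transport functors preserve the cocartesian morphisms of the latter. Morphisms are described in the same way. See \cite{Her} and \cite[Proposition 2.2.17]{AM}.
\end{proof}

We recall \cite[Definition 7.1.4]{AM}. Let $\mathbb I$ be a small 2-category with some marked morphisms. A transformation $p\Rightarrow q$ of diagrams $\mathbb I\to\bC$ is \emph{cartesian} if its components are $0$-fibrations, its naturality squares are morphisms of $0$-fibrations, those at marked morphisms are pullbacks, and $p$ sends 2-cells to cocartesian 2-cells. Then \emph{$0$-fibrational descent} consists of two conditions, for every $q$ with partially lax colimit cone $\bar q$.
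\begin{itemize}
\item[(F1)] An extension $\bar p\Rightarrow\bar q$ of a cartesian transformation $p\Rightarrow q$ is cartesian if and only if $\bar p$ is a colimit cone.
\item[(F2)] A map between cartesian transformations over $q$ is pointwise a morphism of $0$-fibrations if and only if the induced map of colimit cones is.
\end{itemize}
The dual is $1$-fibrational descent. Besides the main theorem of \cite{AM} stated in the introduction, we use that $\epsilon$-fibrational descent implies \Dax\epsilon{} \cite[Proposition 7.1.8]{AM}, and that $\PSh(\bS)$ is a 2-topos \cite[Theorem 7.2.1, Proposition 7.2.2]{AM}.

\subsection{Modules}
A map $E\to a\times b$ is a \emph{module} if it is representably a bifibration in the sense of \cite[\S2.4.7]{HTT}, that is, a two-sided discrete fibration. Every oriented pullback $a\dn_c b\to a\times b$ is a module, and modules are closed under limits. They form a full subcategory $\Mod(a,b)$ of $\bC_{/a\times b}$.

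Equivalently, a module is a discrete $1$-fibration over $a\times b$ in $\Fib^0(b)$, or a discrete $0$-fibration over $a\times b$ in $\Fib^1(a)$; see \cite[\S2.3]{HHLN} for the case of $\Cat$. Here $E\to B$ is a \emph{discrete $1$-fibration} if $E^{[1]}\to B\dn E$ is invertible. The cocartesian morphisms for $E\to b$ are those inverted by $E\to a$. So every map of modules is a morphism of $0$-fibrations over $b$, and dually.

The universal property of free fibrations gives Yoneda's lemma. For $f\colon b\to a$, $g\colon a\to b$ and $E\in\Mod(a,b)$,
\begin{equation}\label{eq:yoneda}
\Map(a\dn f,E)\simeq\{\text{lifts of }(f,\id)\text{ to }E\},\qquad
\Map(g\dn b,E)\simeq\{\text{lifts of }(\id,g)\text{ to }E\}.
\end{equation}
In particular, $f\mapsto a\dn f$ is a fully faithful functor $\bC(b,a)\to\Mod(a,b)$.

\begin{lemma}\label{lem:modsheaf}
Under \Dax0, each functor $\Mod(a,-)\colon\bC^{\op}\to\CAT$ preserves limits. Under \Dax1, so does each $\Mod(-,b)^{\op}$.
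\end{lemma}
\begin{proof}
The functor $b\mapsto\F^0(b)_{/a\times b}$ is an oriented pullback of limit-preserving functors, so it preserves limits. The full subfunctor $\Mod(a,-)$ is defined by the invertibility of a map between finite limits in $\Fib^0(b)$. Pullback preserves these limits, and by \Dax0 the pullbacks along the legs of a colimit cone are jointly conservative. Hence membership in $\Mod(a,-)$ can be checked on these legs. The second claim is dual.
\end{proof}

\subsection{Morita maps}
A map $u\colon y\to x$ is a \emph{lax epimorphism} if $\bC(x,w)\to\bC(y,w)$ is fully faithful for all $w$. So Morita maps are the fully faithful lax epimorphisms, and they are the same in $\bC$ and $\bC^{\co}$. A functor $A\to B$ is fully faithful if and only if $A^{[1]}\simeq B^{[1]}\times_{B\times B}(A\times A)$. Hence $u$ is a lax epimorphism if and only if
\begin{equation}\label{eq:laxepi}
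([1]\otimes y)\sqcup_{y\sqcup y}(x\sqcup x)\longrightarrow[1]\otimes x
\end{equation}
is invertible. It follows that \emph{every limit-preserving functor $\bC^{\op}\to\CAT$ sends lax epimorphisms to fully faithful functors}.

\begin{lemma}\label{lem:moritaeasy}
Let $u\colon y\to x$ be a map such that $u^*\colon\Mod(a,x)\to\Mod(a,y)$ is an equivalence for all $a$. Then $u$ is a Morita map.
\end{lemma}
\begin{proof}
The embeddings $\bC(-,w)\to\Mod(w,-)$ show that $u$ is a lax epimorphism. For $E\in\Mod(y,x)$, the hypothesis and \eqref{eq:yoneda} give
\[
\Map(u\dn u,u^*E)\simeq\Map(u\dn x,E)\simeq\{\text{lifts of }(\id,u)\text{ to }E\}\simeq\Map(y^{[1]},u^*E).
\]
The composite is restriction along $y^{[1]}\to u\dn u$. Every object of $\Mod(y,y)$ has the form $u^*E$, so this map is invertible.
\end{proof}

\section{Descent without exponentiability}\label{sec:descent}
In this section we compare \Dax\epsilon{} with fibrational descent. Fix a small dense full subcategory $\bS\subset\bC$. Regard $\bC$ as a full subcategory of $\bP=\PSh(\bS)$, with reflection $L$ and unit $\eta$. The letters $r,t$ denote objects of $\bS$. For a map $E\to X$ in $\bP$ and $r\to X$, we write $E_r=E\times_X r$.

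Every $X\in\bP$ is the partially lax colimit of the representables mapping to it \cite[Proposition 4.1.4]{AM}. By descent in $\bP$, a fibration $E\to X$ is then the partially lax colimit of the $E_r$, naturally in $E$. Hence:
\begin{itemize}
\item[($*$)] A morphism of $\epsilon$-fibrations $E\to E'$ over $X$ is inverted by $L$ if every $E_r\to E'_r$ is.
\end{itemize}

\subsection{Classifiers}
An $\epsilon$-fibration $E\to X$ in $\bP$ is \emph{locally in $\bC$} if every $E_r$ lies in $\bC$. These span a full subfunctor $\F^\epsilon_{\loc}\subset\F^\epsilon_\bP$. Descent in $\bP$ gives
\begin{equation}\label{eq:nat}
\F^\epsilon_\bP(X)\simeq\Nat(X,\F^\epsilon_\bP|_\bS),\qquad
\F^\epsilon_{\loc}(X)\simeq\Nat(X,\F^\epsilon_\bC|_\bS).
\end{equation}
Thus $\F^\epsilon_{\loc}$ preserves limits, and being locally in $\bC$ can be checked on the legs of a colimit cone in $\bP$.

\begin{lemma}\label{lem:local}
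Axiom \Dax\epsilon{} holds if and only if $\eta^*\colon\F^\epsilon_\bC(LX)\to\F^\epsilon_{\loc}(X)$ is an equivalence for all $X\in\bP$. In that case, a fibration that is locally in $\bC$ and has its base in $\bC$ lies in $\bC$.
\end{lemma}
\begin{proof}
Under \Dax\epsilon, both sides send colimits in $X$ to limits, and they agree on representables. Conversely, suppose $\eta^*$ is always an equivalence. For a diagram $c_i$ in $\bC$ with colimit $X$ in $\bP$, we get $\F^\epsilon_\bC(LX)\simeq\F^\epsilon_{\loc}(X)\simeq\lim\F^\epsilon_{\loc}(c_i)\simeq\lim\F^\epsilon_\bC(c_i)$. The last claim is the case $X\in\bC$.
\end{proof}

We say that $\bC$ has \emph{enough classifiers} for $\epsilon$-fibrations if every small family of $\epsilon$-fibrations is contained in a representable full subfunctor of $\F^\epsilon$. The classifiers $\Omega^{\epsilon,\kappa}$ of \cite{AM} represent such subfunctors.

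\begin{proposition}\label{prop:classifiers}
Axiom \Dax\epsilon{} holds if and only if $\bC$ has enough classifiers for $\epsilon$-fibrations.
\end{proposition}
\begin{proof}
Suppose there are enough classifiers, and let $c=\colim c_i$. Any two objects of $\F^\epsilon(c)$, and any object of $\lim\F^\epsilon(c_i)$, involve a small family of fibrations. They therefore come from a limit-preserving full subfunctor. Hence $\F^\epsilon(c)\to\lim\F^\epsilon(c_i)$ is fully faithful and essentially surjective.

Conversely, assume \Dax\epsilon{} and put $\Phi=\F^\epsilon_\bC|_\bS$. By Lemma~\ref{lem:local}, every map $X\to\Phi$ extends uniquely to $LX$. The maps classifying a small family of fibrations land in a small full subpresheaf $\Phi_0\subset\Phi$. Let $\Phi_{\alpha+1}$ be the full image of $L\Phi_\alpha\to\Phi$, and take unions at limit ordinals. Choose a regular $\kappa$ such that $\bC\subset\bP$ is closed under $\kappa$-filtered colimits. Then $L\Phi_\kappa\to\Phi$ lands in $\Phi_\kappa$, so $\Phi_\kappa$ is a retract of $L\Phi_\kappa$ and lies in $\bC$. It represents a full subfunctor of $\F^\epsilon$ containing the family.
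\end{proof}

\subsection{The comparison map}
Let $X\in\bP$, and let $x\to LX$ be an $\epsilon$-fibration in $\bC$. The \emph{comparison map} is
\[
u\colon L(X\times_{LX}x)\longrightarrow x.
\]
We write \Uax\epsilon{} for the condition that it is always invertible. This is the form in which we use universality of colimits.

\begin{proposition}\label{prop:comparison}
Under \Dax\epsilon, the comparison map of an $\epsilon$-fibration is a Morita map.
\end{proposition}
\begin{proof}
Take $\epsilon=0$ and put $X'=X\times_{LX}x$. By Lemma~\ref{lem:local}, pullback identifies $\Fib^0_\bC(LX)$ with the full sub-2-category of $\Fib^0_\bP(X)$ on the fibrations that are locally in $\bC$. This sub-2-category is closed under finite limits, and $x$ corresponds to $X'$. Apply Lemma~\ref{lem:composite} on both sides. It follows that pullback along $X'\to x$ identifies $\F^0_\bC(x)$ with the category of those $0$-fibrations $E\to X'$ for which $E\to X$ is locally in $\bC$.

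We claim that this category is $\F^0_{\loc}(X')$. Suppose $E\to X$ is locally in $\bC$, and take $r\to X'$. Forming $E_r$ and $X'_r$ over $X$, we have $E\times_{X'}r=E_r\times_{X'_r}r$, which lies in $\bC$. Conversely, suppose $E\to X'$ is locally in $\bC$, and take $r\to X$. Then $E_r\to X'_r$ is locally in $\bC$ and its base lies in $\bC$. So $E_r\in\bC$ by Lemma~\ref{lem:local}.

Thus the composite
\[
\F^0_\bC(x)\xrightarrow{\;u^*\;}\F^0_\bC(LX')\xrightarrow{\;\simeq\;}\F^0_{\loc}(X')
\]
is an equivalence. Hence $u^*\colon\Fib^0(x)\to\Fib^0(LX')$ is an equivalence of 2-categories. It sends $a\times x$ to $a\times LX'$, so it induces equivalences $\Mod(a,x)\simeq\Mod(a,LX')$. Now apply Lemma~\ref{lem:moritaeasy}.
\end{proof}

\subsection{Covering families}
Covering families are closed under composition. For $X\in\bP$, the maps $r\to X\to LX$ form a covering family. Indeed, if a full subobject of $LX$ in $\bC$ contains them, then it contains the image of $X$, and so its inclusion has a section.

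\begin{lemma}\label{lem:stable}
Let $L\colon\bP\to\bC$ be any localisation of a presheaf 2-category, and let $x\to c$ be a map in $\bC$. Suppose that $L$ inverts $Y\times_c x\to LY\times_c x$ for every full subpresheaf $Y\subset c$. Then covering families are stable under pullback along $x\to c$.
\end{lemma}
\begin{proof}
Let $\{a_i\to c\}$ be covering, and let $x'\subset x$ be a full subobject in $\bC$ containing every $a_i\times_c x$. Define a full subpresheaf $Y\subset c$ by
\begin{equation}\label{eq:Y}
Y(r)=\{\xi\colon r\to c\mid r\times_c x\to x\text{ factors through }x'\}.
\end{equation}
A map $Z\to c$ factors through $Y$ if and only if $Z\times_c x\to x$ factors through $x'$. This holds for $Z=Y$, and hence, by the hypothesis, for $Z=LY$. So $Y$ is a retract of $LY$ and lies in $\bC$. It contains every $a_i$, so $Y=c$ and $x'=x$.
\end{proof}

\begin{proposition}\label{prop:descent}
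For each $\epsilon$, the following are equivalent:
\begin{enumerate}
\item $\bC$ satisfies $\epsilon$-fibrational descent;
\item $\bC$ satisfies \Dax\epsilon{} and \Uax\epsilon;
\item $\bC$ satisfies \Dax\epsilon{} and \Sax\epsilon.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $\epsilon=0$.

(1)$\Rightarrow$(2). We have recalled that \Dax0 holds. By (F1) in $\bP$ and in $\bC$, the objects $X\times_{LX}x$ and $x$ are the partially lax colimits, in $\bP$ and in $\bC$ respectively, of the same diagram $(r\to X)\mapsto r\times_{LX}x$. This gives \Uax0.

(2)$\Rightarrow$(1). The inclusion $\bC\subset\bP$ preserves and reflects cartesian transformations. Let $p\Rightarrow q$ be cartesian in $\bC$, with partially lax colimit $X'\to X$ in $\bP$. By (F1) in $\bP$, this is a $0$-fibration restricting to $p\Rightarrow q$, so it is locally in $\bC$. By Lemma~\ref{lem:local}, $X'=X\times_{LX}x$ for a $0$-fibration $x\to LX$ in $\bC$, and $x=LX'$ by \Uax0. Hence the transformation of colimit cones in $\bC$ is cartesian.

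Conversely, let $\bar p\Rightarrow\bar q$ be a cartesian extension with tip $x\to LX$. Its pullback to $X$ is a cartesian extension in $\bP$. So $X\times_{LX}x=X'$, and again $x=LX'$. This proves (F1).

For (F2), pull a map between colimits in $\bC$ back to $X$; by the above, the result is the map between the colimits in $\bP$. If the result is a morphism of fibrations, then it is the pullback of a morphism of fibrations over $LX$, by Lemma~\ref{lem:local}. Applying $L$ identifies that morphism with the original map. So (F2) in $\bC$ follows from (F2) in $\bP$.

(2)$\Rightarrow$(3). Apply Lemma~\ref{lem:stable}. Its hypothesis is \Uax0 for the fibration $LY\times_c x\to LY$.

(3)$\Rightarrow$(2). The comparison map $u$ is fully faithful by Proposition~\ref{prop:comparison}. By \Sax0, the maps $r\times_{LX}x\to x$, for $r\to X$, form a covering family. They all factor through $u$, so $u$ is invertible.
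\end{proof}

\begin{corollary}\label{cor:rigid}
If every Morita map in $\bC$ is invertible, then \Dax\epsilon{} is equivalent to $\epsilon$-fibrational descent.
\end{corollary}
\begin{proof}
Combine Propositions~\ref{prop:comparison} and~\ref{prop:descent}.
\end{proof}

\section{Giraud's theorem}\label{sec:giraud}
We keep the notation of Section~\ref{sec:descent} and study which limits $L$ preserves. No closure property of $\bS$ is assumed.

\subsection{Oriented pullbacks}
\begin{proposition}\label{prop:giraud}
If \Dax0, \Uax0 and \Uax1 hold, then $L$ preserves oriented pullbacks.
\end{proposition}
\begin{proof}
\emph{Step 1: a base in $\bC$.} Given $A\to c\leftarrow B$ with $c\in\bC$, consider
\[
A\dn_c B\longrightarrow LA\dn_c B\longrightarrow LA\dn_c LB.
\]
The second map is the pullback of $\eta_B$ along a $0$-fibration in $\bC$, so $L$ inverts it by \Uax0. The first is a morphism of $0$-fibrations over $B$. Over $r\to B$, it is the pullback of $\eta_A$ along the $1$-fibration $LA\dn_c r\to LA$. So $L$ inverts it by \Uax1 and ($*$).

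Consequently $L$ preserves $0$-fibrations over objects of $\bC$, their morphisms, and their pullbacks along maps of $\bC$. For such a fibration $E$, the unit $E\to LE$ is a morphism of fibrations, by 2-naturality of $\eta$. Hence $L$ is left adjoint to $\F^0_\bC(r)\subset\F^0_\bP(r)$, compatibly with pullback in $r$.

\emph{Step 2: fibrations over any base.} By the last compatibility, these pointwise left adjoints form a left adjoint to the map of presheaves $\F^0_\bC|_\bS\to\F^0_\bP|_\bS$ \cite[\S5.2]{AGH}. By \eqref{eq:nat}, $\F^0_{\loc}(X)\subset\F^0_\bP(X)$ is therefore reflective. The reflection $E\mapsto E^+$ commutes with pullback and satisfies $(E^+)_r=L(E_r)$.

By \Dax0, we have $E^+=X\times_{LX}x$ for a $0$-fibration $x\to LX$ in $\bC$. By ($*$) and \Uax0, $L$ inverts both maps in $E\to E^+\to x$. So $LE\to LX$ is a $0$-fibration, and $E^+=\eta^*LE$. For any $B\to X$ we have $(B\times_X E)^+=B\times_{LB}(LB\times_{LX}LE)$, and so
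\begin{equation}\label{eq:basechange}
L(B\times_X E)\simeq LB\times_{LX}LE.
\end{equation}

\emph{Step 3: free fibrations.} Let $A\to X$ be any map and put $E=A\dn X$. For $x\in\F^0_\bC(LX)$, Step 2 gives
\[
\Map_{\F^0_\bC(LX)}(LE,x)\simeq\Map_{\F^0_\bP(X)}(E,\eta^*x)\simeq\Map_{/X}(A,\eta^*x)\simeq\Map_{/LX}(LA,x).
\]
Thus $LA\to LE$ exhibits $LE$ as the free $0$-fibration on $LA\to LX$. The canonical map $LE\to LA\dn LX$ is a morphism of fibrations under $LA$, so it is invertible. Since $A\dn_X B=E\times_X B$, the claim follows from \eqref{eq:basechange}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Conditions (1) and (2) are equivalent by Proposition~\ref{prop:descent}. They imply (3) by Propositions~\ref{prop:descent} and~\ref{prop:giraud}. Finally, (3) implies (1) by \cite[Theorem 1]{AM}.
\end{proof}

\subsection{Left exact localisations}
\begin{proof}[Proof of Theorem~\ref{thm:lex}]
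A left exact localisation preserves oriented pullbacks, so it is a 2-topos and satisfies \Dax0 and \Dax1. Lemma~\ref{lem:stable} applies to all of its maps.

Conversely, assume \Dax0, \Dax1 and the stability of covering families under all pullbacks. By Theorem~\ref{thm:covers}, $L$ preserves oriented pullbacks, and in particular cotensors with $[1]$. It preserves the terminal object. It remains to treat pullbacks.

Say that a statement about data over $t\in\bS$ holds \emph{locally} if it holds after restriction along each member of some covering family $\{t'\to t\}$ with $t'\in\bS$. Since covering families compose, we may localise finitely many times in succession. Let $Z\in\bP$.

(a) \emph{Every object of $(LZ)(t)$ locally lifts to $Z$.} Pull back the covering family $\{r\to Z\to LZ\}$ along $t\to LZ$, and cover each of its members by objects of $\bS$.

(b) \emph{For $z,z'\in Z(t)$, every morphism $\eta z\to\eta z'$ locally lifts to a morphism $z\to z'$.} Put $H=z\dn_Z z'$, so that $LH=\eta z\dn_{LZ}\eta z'$. The morphism is an object of $(LH)(t)$ lying over the diagonal of $t\times t$. By (a), it locally lifts to $H$. Since $t\times t\in\bC$, the lift still lies over the diagonal.

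(c) \emph{Two morphisms $z\to z'$ whose images under $\eta$ are homotopic are locally homotopic.} They are objects of $H(t)$. The homotopy is a morphism between their images in $(LH)(t)$, lying over the identity of the diagonal. By (b) applied to $H$, it locally lifts to a morphism of $H$ over that identity. The fibre of $H$ over the diagonal is the space of morphisms $z\to z'$, so the lift is a homotopy.

By (b) and (c), an equivalence $\eta z\simeq\eta z'$ locally lifts to an equivalence: lift it and its inverse, and compare both composites with the identities.

Now take $A\to Z\leftarrow B$. The map $v\colon L(A\times_Z B)\to LA\times_{LZ}LB$ is fully faithful, because both sides are full subobjects of $LA\dn_{LZ}LB$. By (a) and the lifting of equivalences, any $t\to LA\times_{LZ}LB$ locally factors through $v$. So the pullback of $v$ to $t$ is a full subobject containing a covering family, and is all of $t$. Hence $v$ is pointwise essentially surjective, and so invertible.
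\end{proof}

\section{Cauchy completion}\label{sec:cauchy}
In this section $\bC$ satisfies \Dax0 and \Dax1. We show that the Morita maps can be inverted without losing descent.

\subsection{Stability of Morita maps}
\begin{lemma}\label{lem:moritapullback}
Morita maps are stable under pullback along fibrations of either kind.
\end{lemma}
\begin{proof}
Fully faithful maps are stable under all pullbacks. Let $u\colon y\to x$ be a lax epimorphism and $E\to x$ a $0$-fibration. By \Dax0, the functor $u^*\colon\F^0(x)\to\F^0(y)$ is fully faithful.

Given $f,g\colon E\to w$, the 2-cells $f\Rightarrow g$ are the maps $w\dn f\to w\dn g$ over $w\times E$. These maps, and the two structure maps to $w\times E$, are morphisms of $0$-fibrations over $E$, and hence over $x$. So the space of 2-cells is a mapping space in $\F^0(x)_{/w\times E}$. The functor $u^*$ identifies it with the space of 2-cells between the restrictions of $f$ and $g$ to $y\times_x E$. Thus $y\times_x E\to E$ is a lax epimorphism. The case of $1$-fibrations is dual.
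\end{proof}

The next proposition uses both descent axioms at once.

\begin{proposition}\label{prop:morita}
A map $u\colon y\to x$ is a Morita map if and only if $u^*\colon\Mod(a,x)\to\Mod(a,y)$ is an equivalence for all $a$.
\end{proposition}
\begin{proof}
One direction is Lemma~\ref{lem:moritaeasy}. Let $u$ be a Morita map. Then $u^*$ is fully faithful, because $\Mod(a,-)$ preserves limits by \Dax0. It remains to extend a given $M\in\Mod(a,y)$ to $x$.

By \Dax1, the functor $\Mod(-,y)^{\op}$ preserves limits. The modules $M$ and $x\dn u$ determine natural transformations
\[
\bC(-,a)\longrightarrow\Mod(-,y)^{\op}\longleftarrow\bC(-,x).
\]
Their oriented pullback preserves limits and has small values, so it is represented by an object $E$ over $a\times x$. By construction $E$ is representably an oriented pullback, so it is a module. The lifts of $(\alpha,\xi)\colon z\to a\times x$ to $E$ form the space
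\[
\Map_{\Mod(z,y)}(\xi\dn u,\alpha^*M).
\]
Suppose $\xi=u\beta$. Then $\xi\dn u=\beta\dn y$, since $u$ is fully faithful. By \eqref{eq:yoneda}, the displayed space is that of lifts of $(\alpha,\beta)$ to $M$, naturally in $z\to a\times y$. Hence $u^*E\simeq M$.
\end{proof}

For $\bC=\Cat$ and $a=1$, this shows that a Morita map induces an equivalence of categories of space-valued functors, and so of idempotent completions \cite[Proposition 5.1.6.8]{HTT}. The inclusion of a category into its idempotent completion is a Morita map. So the Cauchy complete objects of $\Cat$ are the idempotent complete categories.

\subsection{The Cauchy complete 2-topos}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the reflection.} By Proposition~\ref{prop:morita} and Lemma~\ref{lem:modsheaf}, the Morita maps are those inverted by a class of limit-preserving functors. They therefore form a strongly saturated class in $\bC^{\le1}$, closed under $[1]\otimes-$.

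A map $u$ is a Morita map exactly when $y^{[1]}\to u\dn u$ and \eqref{eq:laxepi} are invertible. These are natural transformations between accessible functors of $u$. So the Morita maps span an accessible, accessibly embedded subcategory of the arrow category \cite[Proposition 5.4.6.6]{HTT}, and the class is of small generation.

By \cite[Proposition 5.5.4.15]{HTT}, its local objects form an accessible localisation of $\bC^{\le1}$ whose units $c\to Qc$ are Morita maps. Closure under $[1]\otimes-$ shows that the local objects are the Cauchy complete ones. So $Q$ is a left adjoint of 2-categories, and $\bC^{\cc}$ is presentable.

\emph{Step 2: $Q$ preserves oriented pullbacks.} Since $c\to Qc$ is fully faithful, $a\dn_c b=a\dn_{Qc}b$. The maps
\[
a\dn_{Qc}b\longrightarrow Qa\dn_{Qc}b\longrightarrow Qa\dn_{Qc}Qb
\]
are pullbacks of units along a $1$-fibration and a $0$-fibration. They are Morita maps by Lemma~\ref{lem:moritapullback}, and the last object is Cauchy complete.

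\emph{Step 3: $\bC^{\cc}$ satisfies \Dax\epsilon.} Let $c_i$ be a diagram in $\bC^{\cc}$ with colimit $c$ in $\bC$. Its colimit in $\bC^{\cc}$ is $Qc$. The functor
\[
\F^\epsilon_{\bC^{\cc}}(Qc)\subset\F^\epsilon_\bC(Qc)\longrightarrow\F^\epsilon_\bC(c)\simeq\lim\F^\epsilon_\bC(c_i)
\]
is fully faithful, since $c\to Qc$ is a lax epimorphism. We must show that its image contains every fibration $E\to c$ whose pullbacks $E_i$, along the legs of the colimit cone, are Cauchy complete.

By Step 2, $QE\to Qc$ is a fibration, $E\to c\times_{Qc}QE$ is a morphism of fibrations, and $c_i\times_{Qc}QE\simeq QE_i=E_i$. So this morphism is invertible over each leg. It is therefore invertible by \Dax\epsilon{} in $\bC$.

\emph{Step 4: Morita maps of $\bC^{\cc}$ are invertible.} Let $u$ be a Morita map of the 2-category $\bC^{\cc}$. It is fully faithful in $\bC$, as the inclusion preserves limits. For any $w\in\bC$, the functor $\bC(-,w)$ is a full subfunctor of $\bC(-,Qw)$. So $u$ is also a lax epimorphism in $\bC$. Thus $u$ is a Morita map of $\bC$ between Cauchy complete objects, and is invertible.

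By Steps 3 and 4 and Corollary~\ref{cor:rigid}, $\bC^{\cc}$ satisfies fibrational descent.
\end{proof}

\section{Three counterexamples}\label{sec:examples}
The three subsections prove the three parts of Theorem~\ref{thm:sharp}, in order.

\subsection{Classifiers do not imply exponentiability}
Let $\bS\subset\Cat$ be the full sub-2-category of non-empty finite posets, and put $\bP=\PSh(\bS)$. Write $W^\natural$ for the pointwise idempotent completion of $W\in\bP$. This operation preserves oriented pullbacks \cite[Example 7.2.4]{AM}, and so pullbacks of fibrations. Let $\bC\subset\bP$ consist of the presheaves $W$ with the following property:
\begin{quote}
if $v\colon r'\to r$ is a fully faithful right adjoint in $\bS$, and $w\in W^\natural(r)$ satisfies $v^*w\in W(r')$, then $w\in W(r)$.
\end{quote}
The representables, the constant presheaves and all pointwise idempotent complete presheaves lie in $\bC$.

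Let $LW$ be the intersection of all full subpresheaves of $W^\natural$ that contain $W$ and lie in $\bC$. For a map $W\to V$ with $V\in\bC$, the preimage of $V$ under $W^\natural\to V^\natural$ is one of these. So $L$ is a reflection onto $\bC$. The inclusion is accessible because $(-)^\natural$ is, so $\bC$ is presentable. We are thus in the setting of Section~\ref{sec:descent}.

\begin{proposition}\label{prop:ex1}
The 2-category $\bC$ satisfies \Dax0, \Dax1 and \Sax0, but not \Sax1.
\end{proposition}
\begin{proof}
\emph{Axiom \Dax\epsilon.} Each $\F^\epsilon_\bC(r)$ is idempotent complete, because $\Fib^\epsilon_\bC(r)$ has small limits. Since $X\subset LX\subset X^\natural$, \eqref{eq:nat} gives $\F^\epsilon_{\loc}(LX)\simeq\F^\epsilon_{\loc}(X)$. By Lemma~\ref{lem:local}, it remains to show that if $c\in\bC$ and $E\to c$ is locally in $\bC$, then $E\in\bC$.

Let $w\in E^\natural(r)$ with $v^*w\in E(r')$. The image of $w$ in $c^\natural(r)$ lies in $c(r)$, so it is a map $r\to c$. Then $w$ defines an object of $(E_r)^\natural(r)=(E^\natural\times_{c^\natural}r)(r)$ lying over $\id_r$, and its restriction along $v$ lies in $E_r(r')$. Since $E_r\in\bC$, we get $w\in E(r)$.

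\emph{Axiom \Sax0.} Let $x\to c$ be a $0$-fibration in $\bC$, and let $x'\subset x$ be a full subobject in $\bC$. Define $Y\subset c$ by \eqref{eq:Y}. As in Lemma~\ref{lem:stable}, it suffices to show that $Y\in\bC$.

Let $\xi\in Y^\natural(r)$ with $v^*\xi\in Y(r')$. Then $\xi\in c(r)$. Given $f\colon t\to r$ and $e\in x(t)$ over $f^*\xi$, we must show that $e\in x'(t)$. Put $s=t\dn_r r$ and $s'=t\dn_r r'$. Then $s'\to s$ is again a fully faithful right adjoint in $\bS$. Restrict $e$ to $s$ and transport it along the tautological 2-cell. This gives $\bar e\in x(s)$, which lies over $\xi|_s$ and restricts to $e$ along $t\to s$.

Now $\xi|_s$ is a retract of an object of $Y(s)$. Transporting $\bar e$ along the section and the retraction shows that $\bar e$ is a retract of an object of $x'(s)$. Moreover $\bar e|_{s'}$ lies over an object of $Y(s')$, so it lies in $x'(s')$. Since $x'\in\bC$, we conclude that $\bar e\in x'(s)$, and so $e\in x'(t)$.

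\emph{Failure of \Sax1.} Let $\Idem\subset\Ret=\Idem^\natural$ be the walking idempotent and the walking retraction, regarded as constant presheaves. Let $b$ be the object of $\Ret$ outside $\Idem$. Let $I$ be the presheaf represented by $[1]$, with its two points $\{0\},\{1\}\to I$. The maps
\[
I\times\Idem\to I\times\Ret,\qquad\{1\}\times\Ret\to I\times\Ret
\]
form a covering family in $\bC$. Indeed, a full subobject containing both contains $(\id_{[1]},b)$, because $\{1\}\to[1]$ is a fully faithful right adjoint; it is then everything. The pullback of this family along the $1$-fibration $\{0\}\times\Ret\to I\times\Ret$ consists of $\Idem\to\Ret$ and $\varnothing\to\Ret$. This is not covering, since $\Idem\in\bC$.
\end{proof}

With Proposition~\ref{prop:descent}, this proves Theorem~\ref{thm:sharp}(1).

\begin{remark}
Among the four conditions \Dax0, \Dax1, \Uax0, \Uax1, a subset forces $\bC$ to be a 2-topos exactly when it contains \Uax0, \Uax1 and at least one \Dax\epsilon. Sufficiency is Proposition~\ref{prop:giraud} and its dual. The example above and its dual show that both conditions \Uax\epsilon{} are needed. The category of spaces, as a localisation of $\Cat$, satisfies both but fails \Dax\epsilon, since there $[1]\otimes1=1$.
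\end{remark}

\subsection{One kind of classifier does not suffice}
Let $\bK$ be the 2-category of small categories with limits of towers, that is, of $\bN^{\op}$-indexed diagrams. Its morphisms are the functors preserving these limits, and its 2-cells are all natural transformations. Limits and $\omega_1$-filtered colimits in $\bK$ are computed in $\Cat$. The category $\bK^{\le1}$ is presentable \cite[Lemma 4.8.4.2]{HA}, and cotensors have left adjoints by the adjoint functor theorem. So $\bK$ is presentable.

A $0$-fibration in $\bK$ is a morphism $E\to X$ of $\bK$ that is a cocartesian fibration and for which $\ell\colon E\dn X\to E$ preserves limits of towers. We write $e|_x$ for the transport of $e$ to the fibre over $x$.

\begin{lemma}\label{lem:towers}
For $X\in\bK$, straightening identifies $\F^0_\bK(X)$ with the category of functors $X\to\bK^{\le1}$ that preserve limits of towers.
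\end{lemma}
\begin{proof}
Let $E\to X$ be a $0$-fibration in $\bK$. The fibres lie in $\bK$, and the transport functors are morphisms of $\bK$, being restrictions of $\ell$. Let $x=\lim x_n$. For $e\in E_x$, we have $(e,\id_x)=\lim_n(e,x\to x_n)$ in $E\dn X$. Applying $\ell$ gives
\begin{equation}\label{eq:tower}
e\simeq\lim_n e|_{x_n}.
\end{equation}
For a compatible family $e_n\in E_{x_n}$, we have $(\lim_n e_n)|_{x_m}\simeq\lim_{n\ge m}\ell(e_n,x_n\to x_m)\simeq e_m$. So taking the limit in $E$ is inverse to $E_x\to\lim_m E_{x_m}$.

Conversely, let $E\to X$ be classified by a functor as in the statement. Let $e_n$ be a tower in $E$ over $x_n$, with $x=\lim x_n$. Define $e\in E_x\simeq\lim_m E_{x_m}$ by
\[
e|_{x_m}=\lim_{n\ge m}e_n|_{x_m}.
\]
For $d\in E$ and a map from its image to $x$, the space of maps $d\to e$ over it is
\[
\lim_m\lim_{n\ge m}\Map(d|_{x_m},e_n|_{x_m})\simeq\lim_n\Map(d|_{x_n},e_n).
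\]
Hence $e=\lim e_n$. The formula for $e$ shows that $E\to X$ and $\ell$ preserve limits of towers. It also shows that a morphism of cocartesian fibrations preserves them if and only if it does so on the fibres.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Every small set of objects of $\bK^{\le1}$ lies in a small full subcategory closed under limits of towers. By Lemma~\ref{lem:towers}, such a subcategory represents a full subfunctor of $\F^0_\bK$. So \Dax0 holds by Proposition~\ref{prop:classifiers}.

The full subobjects in $\bK$ are the full subcategories closed under limits of towers. Let $E\to X$ be a $0$-fibration and $E'\subset E$ a full subobject. By \eqref{eq:tower}, the objects $x$ with $E_x\subset E'$ span a full subobject of $X$. This gives \Sax0, so $\bK$ satisfies $0$-fibrational descent.

Let $c$ be the poset $\{\infty<\dots<2<1<0\}$. The points $n\in\bN$ form a covering family of $c$. The point $\infty\to c$ is a $1$-fibration, and the pullback of each $n$ along it is empty. Let $F\colon\bK\to\bX$ be a left adjoint to a 2-topos that preserves oriented pullbacks and the terminal object. It preserves covering families, because its right adjoint preserves fully faithful maps. It also preserves the fibration $\infty\to c$ and its pullbacks. By \Sax1 in $\bX$, the map $\varnothing\to1$ is covering.

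By (F1) for the empty diagram, $a\times\varnothing=\varnothing$ for all $a\in\bX$, so the initial object is strict. Hence $\varnothing\to1$ is fully faithful, and so invertible. Thus $\bX$ is trivial.
\end{proof}

In particular, the conclusion of Theorem~\ref{thm:main} fails for $\bK$: a reflection with fully faithful units cannot be trivial, since $1\sqcup1\to1$ is not fully faithful.

\subsection{A 2-topos that is not left exact up to Cauchy completion}
The 2-topos $\Cat^{\cc}$ is not left exact, by Theorem~\ref{thm:lex}: the two objects of $\Ret$ give a covering map $1\to\Ret$ and a point along which it has empty pullback. But it is the Cauchy completion of a left exact 2-topos. To rule this out in an example, we need a property that survives Cauchy completion.

\begin{lemma}\label{lem:invariant}
Let $\bX$ be a left exact 2-topos. In $\bX^{\cc}$, let $H\to a^{[1]}$ be a map of modules over $a\times a$ that is covering. Then its pullback along $a\to a^{[1]}$ is covering in $\bX^{\cc}$.
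\end{lemma}
\begin{proof}
First note that any module $E\to a\times a$ in $\bX$ is Cauchy complete. Indeed, the lifts of $(\alpha,\beta)\colon x\to a\times a$ to $E$ form the space $\Map_{\Mod(a,x)}(a\dn\alpha,\beta^*E)$. By Proposition~\ref{prop:morita}, restriction along a Morita map $y\to x$ does not change this space.

Choose a left exact localisation $L\colon\bP\to\bX$ of a presheaf 2-category. Let $T\subset a^{[1]}$ be the pointwise full image of $H$. It is closed under transport in both variables, so it is a module in $\bP$. Hence $LT$ is a module in $\bX$. It is therefore a Cauchy complete full subobject of $a^{[1]}$ containing $H$, so $LT=a^{[1]}$.

Any full subobject of $a^{[1]}$ in $\bX$ that contains $H$ contains $T$, and so $LT$. Thus $H\to a^{[1]}$ is covering in $\bX$. By Theorem~\ref{thm:lex}, its pullback is covering in $\bX$, and so in $\bX^{\cc}$.
\end{proof}

For a small category $X$, let $GX\subset\operatorname{Ind}(X)$ be the full subcategory on the colimits of sequences in $X$. Its mapping spaces are
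\[
\Map(\colim_m x_m,\colim_n y_n)\simeq\lim_m\colim_n\Map(x_m,y_n).
\]
This defines a 2-functor $G\colon\Cat\to\Cat$. It preserves $\omega_1$-filtered colimits, binary coproducts and the terminal object.

\begin{lemma}
The functor $G$ preserves oriented pullbacks.
\end{lemma}
\begin{proof}
Take $f\colon X\to Z$ and $g\colon Y\to Z$. Mapping spaces in $X\dn Y$ are pullbacks, and $\lim_m\colim_n$ preserves pullbacks of spaces. So $G(X\dn Y)\to GX\dn GY$ is fully faithful.

A map $\colim f(x_m)\to\colim g(y_n)$ is a lift of the sequence $f(x_m)$ to the category $\colim_n Z_{/g(y_n)}$. Since $\bN$ is free on its successive arrows, we can inductively choose $n_0<n_1<\cdots$ and lift one object and one arrow at a time to $Z_{/g(y_{n_m})}$. This gives a sequence in $X\dn Y$ with the prescribed colimit.
\end{proof}

Let $\bC$ be the 2-category of triples $(A,X,\alpha\colon A\to GX)$, that is, the pullback of $\mathrm{ev}_1\colon\Fun([1],\Cat)\to\Cat$ along $G$. Its mapping categories are
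\begin{equation}\label{eq:glue}
\bC\bigl((A',X'),(A,X)\bigr)=\Fun(A',A)\times_{\Fun(A',GX)}\Fun(X',X).
\end{equation}
Colimits, oriented pullbacks and pullbacks of fibrations are computed componentwise. Since $G$ is accessible, $\bC$ is presentable.

\begin{proposition}
The 2-category $\bC$ is a 2-topos.
\end{proposition}
\begin{proof}
A fibration in $\bC$ is a map whose images in $\Fun([1],\Cat)$ and in $\Cat$ are fibrations. So an $\epsilon$-fibration over $(A,X,\alpha)$ consists of $\epsilon$-fibrations $E_A\to A$ and $E_X\to X$, together with a morphism of fibrations $E_A\to\alpha^*GE_X$. Thus $\F^\epsilon_\bC$ is an oriented pullback of the natural transformations
\[
\F^\epsilon_{\Cat}(A)\xrightarrow{\;\id\;}\F^\epsilon_{\Cat}(A)\xleftarrow{\;\alpha^*G\;}\F^\epsilon_{\Cat}(X).
\]
All three functors of $(A,X,\alpha)$ send colimits to limits, so \Dax\epsilon{} holds.

Full faithfulness is detected componentwise, and the componentwise full image of a family of maps is a full subobject. So a family is covering if and only if it is jointly essentially surjective in each component. This gives \Sax\epsilon, and Theorem~\ref{thm:covers} applies.
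\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(3)]
The two projections $\bC\to\Cat$ preserve colimits and oriented pullbacks, and so they preserve Morita maps. By \eqref{eq:glue}, an object whose components are idempotent complete is therefore Cauchy complete: a Morita map induces equivalences on the two outer terms and a fully faithful functor on the middle one. This applies to $a$, $H$ and $(\varnothing,\bN)$ below, whose components are posets.

Let $a=(1,\bN,\infty)$, where $\infty=\colim_n n\in G\bN$. Then $a^{[1]}=(1,\bN^{[1]},\id_\infty)$. Let $T\subset\bN^{[1]}$ consist of the strict inequalities $m<n$. The object $\tau=\colim_n(n<n+1)$ of $GT$ maps to $\id_\infty$. Put
\[
H=(1,\;T\sqcup\bN^{[1]},\;\tau)\longrightarrow a^{[1]}.
\]
The map $T\sqcup\bN^{[1]}\to\bN\times\bN$ is a module. So is its image under $G$, which preserves fibrations, their pullbacks and oriented pullbacks. Hence $H$ is a module over $a\times a$, by \eqref{eq:glue}. The map $H\to a^{[1]}$ is surjective in both components, so it is covering in $\bC$, and thus in $\bC^{\cc}$.

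Let $(A',X')$ be its pullback along $a\to a^{[1]}$. The map $X'\to T\sqcup\bN^{[1]}$ lies over identities, so it lands in the second summand. Hence $A'\to GX'\to GT\sqcup G(\bN^{[1]})$ lands in the second summand too. But this map is constant at $\tau$, which lies in the first. So $A'=\varnothing$, and the pullback factors through the proper full subobject $(\varnothing,\bN)\subset a$. It is therefore not covering in $\bC^{\cc}$. By Lemma~\ref{lem:invariant}, $\bC^{\cc}$ is not the Cauchy completion of a left exact 2-topos.
\end{proof}

\end{document}
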